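\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathbb S^{n-1}}
\newcommand{\C}{\mathcal C}

\title{On Schneider's difference body of a zonoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that parallelotopes maximize the volume of Schneider's second-order difference body among zonoids of given volume in $\R^4$ and $\R^5$, and we characterize the maximizers. The three-dimensional case is equivalent to Saroglou's solution of the Brannen--Schneider conjecture in $\R^3$. In arbitrary dimension, we prove the same bound for zonotopes with at most $n+5$ generators and for totally positive zonoids. The main tool is a sharp reverse Brunn--Minkowski inequality for the parallel sections of a zonoid, valid in all dimensions.
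\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body, and write $|\cdot|$ for volume in the relevant dimension. In his extension of the Rogers--Shephard inequality, R. Schneider \cite{Sch70} considered
\[
D^m(K)=\Big\{(x_1,\dots,x_m): K\cap\bigcap_{i=1}^m(K+x_i)\neq\emptyset\Big\},
\qquad S_{n,m}(K)=\frac{|D^m(K)|}{|K|^m}.
\]
He proved that simplices maximize $S_{n,m}$, and conjectured that ellipsoids minimize it. On symmetric bodies, $S_{n,m}$ is constant when $m=1$ or $n\le2$, but not otherwise. Its value at a parallelotope is $(m+1)^n$.

This functional is closely tied to the projection body $\Pi K$ and the ratio $P_n(K)=|\Pi K|/|K|^{n-1}$. For symmetric $K\subset\R^3$, one has (see \cite[Section 2]{HLLP})
\begin{equation}\label{eq:three}
4S_{3,2}(K)=84+3P_3(K).
\end{equation}
Petty's conjecture that ellipsoids minimize $P_n$ was recently proved, for $n=3$ in \cite{CFLXX} and for $n\geq4$ in \cite{OAI}. Upper bounds are less well understood; see \cite{FHLX} for an account. Schneider \cite{Sch82} conjectured that $P_n\le2^n$ for symmetric bodies. Brannen \cite{Br96} disproved this, leaving the question for zonoids, that is, limits of Minkowski sums of segments. Saroglou \cite{Sa11} settled the zonoid case in $\R^3$, and Henk \cite{He} showed that $P_n=2^n$ for zonotopes with $n+1$ generators. From Saroglou's theorem, Haddad, Langharst, Livshyts and Putterman \cite{HLLP} deduced that the cube maximizes $S_{3,m}$ among zonoids.

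Our main result carries the second-order inequality beyond dimension three. Recall that a translate of a zonoid $Z$ has support function
\begin{equation}\label{eq:gen}
h_Z(y)=\frac12\int_{\s}|\langle x,y\rangle|\,d\mu(x)
\end{equation}
for a finite measure $\mu$. We call the points of the support of $\mu$ the \emph{generators} of $Z$. We call $Z$ \emph{totally positive} if, up to translation, it is a limit of zonotopes $\sum_i[0,x_i]$ such that $\det(x_{i_1},\dots,x_{i_n})\ge0$ whenever $i_1<\dots<i_n$. Any measure on the moment curve produces an example.

\begin{theorem}\label{t:main}
Let $Z\subset\R^n$ be a zonoid with non-empty interior. The inequality
\begin{equation}\label{eq:main}
|D^2(Z)|\le3^n|Z|^2
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le5$;
\item[(b)] $Z$ is a sum of at most $n+5$ segments;
\item[(c)] $Z$ is totally positive.
\end{enumerate}
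For $3\le n\le5$, the inequality is strict if and only if there are a minimal linear dependence $\sum c_ax_a=0$ among generators, and a hyperplane $u^\perp$ spanned by generators, such that at least two of the numbers $c_a\langle x_a,u\rangle$ are positive and at least two are negative. For every $n$, equality holds for all sums of at most $n+2$ segments.
\end{theorem}

Symmetry alone is not enough for \eqref{eq:main}. The octahedron has $P_3=9$, hence $S_{3,2}=111/4$ by \eqref{eq:three}, and its products with cubes violate \eqref{eq:main} in every higher dimension.

Cases (a) and (b) come from an inequality for parallel sections. For a convex body $K$ and $u\in\s$, put
\[
J=\{\langle x,u\rangle:x\in K\},\qquad K_s=(K-su)\cap u^\perp\quad(s\in J).
\]
The length of $J$ is the width $w_K(u)$. The Minkowski integral $\Sigma_uK=\int_JK_s\,ds$ is the fiber body of Billera and Sturmfels \cite{BS92}, up to normalization. We write $V$ for the mixed volume in $u^\perp$, and $L[j]$ for $j$ copies of $L$.

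\begin{theorem}\label{t:sections}
Fix $n\ge2$ and $u\in\s$, and let $Z\subset\R^n$ be a zonoid with non-empty interior. If $j_1,\dots,j_k\ge0$ are integers with sum $n-1$, then
\[
\int_{J^k}V(Z_{s_1}[j_1],\dots,Z_{s_k}[j_k])\,ds_1\cdots ds_k\le w_Z(u)^{k-1}|Z|.
\]
In particular,
\begin{equation}\label{eq:fiber}
|\Sigma_uZ|\le w_Z(u)^{n-2}|Z|.
\end{equation}
Parallelotopes give equality for every $u$.
\end{theorem}

If $s$ is uniform on $J$, then \eqref{eq:fiber} and the Brunn--Minkowski inequality give
\[
\big(\E|Z_s|^{\frac1{n-1}}\big)^{n-1}\le|\E Z_s|\le\E|Z_s|,
\]
where $\E Z_s$ is the Minkowski average. For $n=3$, inequality \eqref{eq:fiber} is equivalent to Saroglou's inclusion $\Pi(\Pi Z)\subseteq8|Z|Z$ for centered zonoids \cite{Sa15}. Like Saroglou, we reduce the problem to a pointwise inequality between determinants. Our observation is that, in every dimension, the required inequality is a form of Hlawka's inequality applied to a single linear dependence.

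A lower bound for the volume of the polar body $D^{m,\circ}(K)=(D^m(K))^\circ$ is asked for in \cite{HLLP}. Since $D^2(Z)$ is a centered zonoid in $\R^{2n}$, Reisner's inequality \cite{Re86} gives $|D^2(Z)||D^{2,\circ}(Z)|\ge4^{2n}/(2n)!$. Theorem~\ref{t:main} therefore yields the following.

\begin{corollary}
In each case of Theorem~\ref{t:main},
\[
|D^{2,\circ}(Z)|\,|Z|^2\ge\frac{(16/3)^n}{(2n)!}.
\]
\end{corollary}

For comparison, the value at the cube is $6^n/(2n)!$.

These results are a partial answer. We do not prove \eqref{eq:main} for arbitrary zonoids when $n\ge6$. Nor do we settle the bound $P_n\le2^n$ for zonoids when $n\ge4$, or Schneider's conjecture on the minimum of $S_{n,m}$.

Section~\ref{sec:sections} contains the proof of Theorem~\ref{t:sections} and an application to random determinants. It also contains a counterexample in codimension two, which explains why the method stops at $n=5$. We prove cases (a) and (b) of Theorem~\ref{t:main}, with the equality statements, in Section~\ref{sec:difference}. Case (c) is proved by a different argument in Section~\ref{sec:positive}.

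\section{Parallel sections of zonoids}\label{sec:sections}

We use the following standard facts from \cite[Section 5.3]{Sch14}. Let $Z$ be given by \eqref{eq:gen}, and let $V^{(n)}$ denote the mixed volume in $\R^n$. For every list $\C$ of $n-1$ compact convex sets,
\begin{equation}\label{eq:linear}
V^{(n)}(Z,\C)=\int V^{(n)}([0,x],\C)\,d\mu(x).
\end{equation}
Also, $n!\,V^{(n)}([0,x_1],\dots,[0,x_n])=|\det(x_1,\dots,x_n)|$. More generally, a mixed volume with the segments $[0,y_1],\dots,[0,y_j]$ among its arguments depends on them only through $\pm\eta$, where $\eta=y_1\wedge\dots\wedge y_j$. We denote it by $V(\eta;\C)$ or $V^{(n)}(\eta;\C)$. When $j=0$, $\eta$ is a scalar and $V(\eta;\C)=|\eta|V(\C)$. Finally, if $\varphi$ is continuous, even and positively $1$-homogeneous, then the surface area measure of $Z$ satisfies
\begin{equation}\label{eq:surface}
\int_{\s}\varphi\,dS_Z=\frac2{(n-1)!}\int\varphi(x_1\times\dots\times x_{n-1})\,d\mu^{n-1},
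\end{equation}
where $\times$ is the vector product of $n-1$ vectors.

\subsection{A form of Hlawka's inequality}
For $f\in\R^N$ and $1\le k\le N-1$, define
\[
M_k(f)=\frac1{k(N-k)}\binom Nk^{-1}\sum_{\substack{A\subset\{1,\dots,N\}\\ \#A=k}}\Big|\sum_{a\in A}f_a\Big|.
\]
The next inequality is Hlawka's when $N=4$ and $k=2$. In general it is a form of Djokovi\'c's extension \cite{Dj63}. We include a proof because we need the equality case.

\begin{lemma}\label{l:hlawka}
If $f_1+\dots+f_N=0$, then $M_k(f)\le M_1(f)=M_{N-1}(f)$. For $2\le k\le N-2$, the inequality is strict if and only if $f$ has at least two positive and at least two negative entries.
\end{lemma}

\begin{proof}
Taking complements shows that $M_1(f)=M_{N-1}(f)$. Assume $f\neq0$, and let $P$ and $Q$ be the sets of indices where $f$ is positive and negative, respectively. For $p\in P$ and $q\in Q$, put $\lambda_{pq}=2f_p|f_q|/\|f\|_1>0$. Then $f=\sum\lambda_{pq}(e_p-e_q)$ and $2\sum\lambda_{pq}=\|f\|_1$. Hence
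\begin{equation}\label{eq:triangle}
\Big|\sum_{a\in A}f_a\Big|\le\sum_{p,q}\lambda_{pq}|1_A(p)-1_A(q)|.
\end{equation}
A uniformly chosen $k$-set contains exactly one of two given indices with probability $2k(N-k)/(N(N-1))$. Averaging \eqref{eq:triangle} therefore gives
\[
M_k(f)\le\frac{\|f\|_1}{N(N-1)}=M_1(f).
\]
If $P$ or $Q$ is a singleton, no two of the differences $1_A(p)-1_A(q)$ have opposite signs, so \eqref{eq:triangle} is an equality for every $A$. Otherwise, choose distinct $p,p'\in P$ and distinct $q,q'\in Q$. When $2\le k\le N-2$, some $k$-set contains $p,q'$ and omits $p',q$. For this set, \eqref{eq:triangle} is strict.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sections}}
Fix $u\in\s$, and let $\partial$ be contraction with $u$:
\[
\partial(x_0\wedge\dots\wedge x_j)=\sum_{a=0}^j(-1)^a\langle x_a,u\rangle\,x_0\wedge\dots\wedge\widehat{x_a}\wedge\dots\wedge x_j.
\]
This operator is an antiderivation with $\partial^2=0$, and it preserves the norm of $n$-vectors. It maps simple multivectors to simple multivectors of $u^\perp$. Indeed, it vanishes if all the $x_a$ lie in $u^\perp$, while if, say, $\langle x_0,u\rangle\ne0$, then
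\begin{equation}\label{eq:simple}
\partial(x_0\wedge\dots\wedge x_j)=\langle x_0,u\rangle\bigwedge_{a=1}^j\Big(x_a-\frac{\langle x_a,u\rangle}{\langle x_0,u\rangle}x_0\Big).
\end{equation}

The sections of a zonoid need not be zonoids. Nevertheless, after integration they can be replaced by segments. For $j=1$, the following lemma is the known description of the fiber body of a zonoid \cite{BS92,MM23}.

\begin{lemma}\label{l:segments}
Let $0\le j\le n-1$, and let $\C$ be a list of $n-1-j$ compact convex subsets of $u^\perp$. Then
\[
\int_JV(Z_s[j],\C)\,ds=\frac1{j+1}\int V\big(\partial(x_0\wedge\dots\wedge x_j);\C\big)\,d\mu^{j+1}.
\]
\end{lemma}

\begin{proof}
For compact convex $C\subset u^\perp$, Fubini's theorem gives $\int_J|Z_s+C|\,ds=|Z+C|$. Take for $C$ a Minkowski combination of the members of $\C$ and compare coefficients. This yields
\[
\int_JV(Z_s[j],\C)\,ds=\frac n{j+1}V^{(n)}(Z[j+1],\C).
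\]
By \eqref{eq:linear}, it remains to check that $nV^{(n)}(\xi;\C)=V(\partial\xi;\C)$ for $\xi=x_0\wedge\dots\wedge x_j$. Both sides vanish if all the $x_a$ lie in $u^\perp$. Otherwise, \eqref{eq:simple} gives $\xi=x\wedge\partial\xi$ for some $x$ with $\langle x,u\rangle=1$. The claim then follows by polarizing the identity $|C+[0,tx]|_n=t|C|_{n-1}$, valid for $C\subset u^\perp$ and $t\geq0$.
\end{proof}

\begin{proposition}\label{p:merge}
Let $i,j,r\ge0$ have sum $n-1$, and put $N=i+j+2$. Let $y_1,\dots,y_r\in u^\perp$ and $\C=([0,y_1],\dots,[0,y_r])$. For $x_1,\dots,x_N\in\R^n$, define
\begin{equation}\label{eq:f}
c_a=(-1)^a\det(x_1,\dots,\widehat{x_a},\dots,x_N,y_1,\dots,y_r),\qquad f_a=c_a\langle x_a,u\rangle.
\end{equation}
Then $\sum f_a=0$, and
\begin{equation}\label{eq:identity}
\int_{J^2}V(Z_s[i],Z_t[j],\C)\,ds\,dt=\frac1{(n-1)!}\int M_{i+1}(f)\,d\mu^N.
\end{equation}
Consequently,
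\begin{equation}\label{eq:merge}
\int_{J^2}V(Z_s[i],Z_t[j],\C)\,ds\,dt\le w_Z(u)\int_JV(Z_t[i+j],\C)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
By Cramer's rule, $\sum c_ax_a$ lies in the span of $y_1,\dots,y_r$, which is contained in $u^\perp$. Thus $\sum f_a=0$.

Put $\xi=x_1\wedge\dots\wedge x_{i+1}$, $\xi'=x_{i+2}\wedge\dots\wedge x_N$ and $\eta=y_1\wedge\dots\wedge y_r$. Two applications of Lemma~\ref{l:segments} turn the left-hand side of \eqref{eq:identity} into
\[
\frac1{(i+1)(j+1)(n-1)!}\int|\partial\xi\wedge\partial\xi'\wedge\eta|\,d\mu^N.
\]
Now $\partial\xi\wedge\xi'\wedge\eta$ is an $n$-vector, and $\partial^2\xi=0=\partial\eta$. Therefore
\[
|\partial\xi\wedge\partial\xi'\wedge\eta|=|\partial(\partial\xi\wedge\xi'\wedge\eta)|=|\partial\xi\wedge\xi'\wedge\eta|=|f_1+\dots+f_{i+1}|.
\]
A permutation of the $x_a$ preserves $\mu^N$ and permutes the $f_a$, up to a common sign. Averaging over permutations gives \eqref{eq:identity}.

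The right-hand side of \eqref{eq:merge} is the left-hand side of \eqref{eq:identity} for the pair $(0,i+j)$. This pair has the same $N$ and the same $f$, so \eqref{eq:merge} follows from Lemma~\ref{l:hlawka}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sections}]
We may assume that $Z$ is given by \eqref{eq:gen}. Denote the integral in the theorem by $I(j_1,\dots,j_k)$. By Fubini's theorem, $I(n-1)=|Z|$.

For $k\ge2$, apply Lemma~\ref{l:segments} successively in $s_3,\dots,s_k$. This replaces those sections by lists of segments in $u^\perp$, integrated against a positive measure. Apply \eqref{eq:merge} for each list, and then undo the replacement. The result is
\[
I(j_1,j_2,j_3,\dots,j_k)\le w_Z(u)\,I(j_1+j_2,j_3,\dots,j_k).
\]
Induction on $k$ proves the first inequality. By multilinearity, $|\Sigma_uZ|=I(1,\dots,1)$, which gives \eqref{eq:fiber}.

Suppose finally that $\mu$ is supported on a basis of $\R^n$. By \eqref{eq:simple}, each vector $y_b$ used above can be taken to be a combination of at most two generators. Passing to the quotient by such a vector kills a generator, makes two generators proportional, or changes nothing. Hence, modulo the span of the $y_b$, all generators are multiples of the members of one basis. If the vector $(c_a)$ is non-zero, it is the unique dependence among the $x_a$ in this quotient, up to scale. It therefore has at most two non-zero entries, and Lemma~\ref{l:hlawka} gives equality at every step.
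\end{proof}

\subsection{An application to random determinants}

\begin{corollary}
Let $X_0,X_1,\dots,X_d,X_1',\dots,X_d'$ be independent copies of an integrable random vector in $\R^d$. Then
\[
\E|\det(X_1-X_1',\dots,X_d-X_d')|\le\frac{2^d}{d+1}\,\E|\det(X_1-X_0,\dots,X_d-X_0)|.
\]
Equality holds for every distribution supported on $d+1$ points.
\end{corollary}

\begin{proof}
Let $Z\subset\R^{d+1}$ have support function $\frac12\E|\langle(X_0,1),\cdot\rangle|$, and let $u=e_{d+1}$. If $Z$ has empty interior, both sides vanish. Otherwise $w_Z(u)=1$, and \eqref{eq:linear} and Lemma~\ref{l:segments} give
\[
|Z|=\frac{\E|\det(X_a-X_0)_{a=1}^d|}{(d+1)!},\qquad
|\Sigma_uZ|=\frac{\E|\det(X_a-X_a')_{a=1}^d|}{2^d\,d!}.
\]
Apply \eqref{eq:fiber}. When the support has $d+1$ points, $Z$ is a parallelotope.
\end{proof}

\subsection{Sections of codimension two}
The inequality $|\E Z_s|\le\E|Z_s|$ does not extend to sections of higher codimension. Below, $P_E$ denotes the orthogonal projection onto $E$.

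\begin{proposition}\label{p:counter}
There are a zonotope $Z\subset\R^4$ and a two-dimensional subspace $E$ such that the body
\[
\Sigma=\int_{P_{E^\perp}Z}\big((Z-z)\cap E\big)\,dz
\]
satisfies $|\Sigma|>|P_{E^\perp}Z|\,|Z|$.
\end{proposition}

\begin{proof}
Let $E=\operatorname{span}(e_1,e_2)$ and $Z=\sum_{a=1}^6[-x_a/2,x_a/2]$, where the $x_a$ are the columns of
\[
\begin{pmatrix}
1&-1&0&0&0&0\\
0&0&1&-1&0&0\\
-2&1&0&-1&-1&0\\
0&-1&-2&1&0&-1
\end{pmatrix}.
\]
We have $x_1+x_2=x_3+x_4=x_5+x_6$. Twelve maximal minors equal $\pm1$ and three vanish, so $|Z|=12$. The polygon $P_{E^\perp}Z$ has edge vectors $3(1,0)$, $3(0,1)$ and $2(1,-1)$, up to sign. Its area is $21$.

Let $y,y'$ be an orthonormal basis of $E$. By Fubini's theorem, the width of the symmetric body $\Sigma$ in the direction $y'$ equals
\[
|P_{y^\perp}Z|=\sum_{a<b<c}|\langle x_a\times x_b\times x_c,y\rangle|.
\]
Thus $\Sigma$ is a quarter turn of the zonotope generated by the twenty vectors $P_E(x_a\times x_b\times x_c)$. After parallel vectors are collected, these are
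\[
7(1,0),\quad7(0,1),\quad10(1,-1),\quad(2,-1),\quad(1,-2).
\]
Summing the absolute determinants of all pairs gives $|\Sigma|=254>21\cdot12$.
\end{proof}

A related phenomenon, the failure of log-submodularity of volume for zonotopes in $\R^4$, was found by Skorupinski \cite{Sk}.

\section{The second-order difference body}\label{sec:difference}

For convex bodies $K_0,K_1,K_2\subset\R^n$, set
\[
D^2(K_0,K_1,K_2)=\{(z_0-z_1,z_0-z_2):z_a\in K_a\},
\]
so that $D^2(K,K,K)=D^2(K)$. This is a Minkowski sum of three $n$-dimensional sets in $\R^{2n}$. Hence, for $t_0,t_1,t_2>0$,
\begin{equation}\label{eq:poly}
|D^2(t_0K,t_1K,t_2K)|=\sum_{\substack{i+j+k=n\\ i,j,k\ge0}}W_{i,j,k}(K)\,t_0^{n-i}t_1^{n-j}t_2^{n-k}.
\end{equation}
The coefficients are the mixed functionals of translative integral geometry; see \cite[Section 6.4]{SW08}. They are symmetric in $i,j,k$, because permutations of the three bodies are realized by compositions of the volume-preserving maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,y-x)$. We need to know them when one index is $0$ or $1$.

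\begin{lemma}\label{l:coeff}
Let $K\subset\R^n$ be an origin-symmetric convex body. If $i+j=n$, then $W_{i,j,0}(K)=\binom ni|K|^2$. If $i+j=n-1$, then
\[
W_{i,j,1}(K)=\frac12\binom{n-1}j\int_{\s}\int_{J^2}V(K_s[j],K_t[i])\,ds\,dt\,dS_K(u),
\]
where $J$ and the sections are taken with respect to $u$.
\end{lemma}

\begin{proof}
Put $L_x=t_0K\cap(t_1K+x)$, which is non-empty exactly when $x\in(t_0+t_1)K$. The fiber of $D^2(t_0K,t_1K,t_2K)$ over the first coordinate $x$ is $L_x+t_2K$. Thus
\[
|D^2(t_0K,t_1K,t_2K)|=\int_{(t_0+t_1)K}|L_x+t_2K|\,dx.
\]
The coefficient of $t_2^n$ is $(t_0+t_1)^n|K|^2$, which proves the first assertion. Since $S_K$ is even, the coefficient of $t_2^{n-1}$ is
\[
\int\!\!\int_{\s}h_{L_x}(u)\,dS_K(u)\,dx=\frac12\int_{\s}\int w_{L_x}(u)\,dx\,dS_K(u).
\]
The width $w_{L_x}(u)$ is the measure of the set of $s$ for which $L_x$ meets $u^\perp+su$. Write $x=x'+(s-t)u$ with $x'\in u^\perp$. Then $L_x$ meets $u^\perp+su$ exactly when $x'\in(t_0K)_s-(t_1K)_t$. Fubini's theorem, a rescaling of $s$ and $t$, and the identity $-K_t=K_{-t}$ give
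\[
\int w_{L_x}(u)\,dx=t_0t_1\int_{J^2}|t_0K_s+t_1K_t|\,ds\,dt.
\]
The second assertion follows by taking the coefficient of $t_0^{j+1}t_1^{i+1}$.
\end{proof}

We obtain a sharp bound for these coefficients in every dimension.

\begin{proposition}\label{p:coeff}
Let $Z\subset\R^n$ be a zonoid with non-empty interior, and let $i,j\ge1$ satisfy $i+j=n-1$. Then
\[
W_{i,j,1}(Z)\le\frac{n!}{i!\,j!}|Z|^2.
\]
The inequality is strict if and only if there are a dependence and a hyperplane as in Theorem~\ref{t:main}.
\end{proposition}

\begin{proof}
Let $Z$ be given by \eqref{eq:gen}. For $x_1,\dots,x_{2n}\in\s$, put $v=x_{n+2}\times\dots\times x_{2n}$ and
\[
f_a=(-1)^a\det(x_1,\dots,\widehat{x_a},\dots,x_{n+1})\,\langle x_a,v\rangle,\qquad1\le a\le n+1.
\]
Each $M_k(f)$ is even and positively $1$-homogeneous in $v$. Lemma~\ref{l:coeff}, formula \eqref{eq:identity} with $r=0$, and \eqref{eq:surface} therefore give
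\[
W_{i,j,1}(Z)=\frac{\binom{n-1}j}{(n-1)!^2}\int M_{j+1}(f)\,d\mu^{2n}.
\]
This formula also holds for $(i,j)=(n-1,0)$, and then its left-hand side is $W_{n-1,1,0}(Z)=n|Z|^2$. Subtracting, we find
\begin{equation}\label{eq:deficit}
\frac{n!}{i!\,j!}|Z|^2-W_{i,j,1}(Z)=\frac{\binom{n-1}j}{(n-1)!^2}\int\big(M_1(f)-M_{j+1}(f)\big)\,d\mu^{2n}.
\end{equation}
The integrand is continuous, and it is non-negative by Lemma~\ref{l:hlawka}. This proves the inequality.

Since $2\le j+1\le(n+1)-2$, the same lemma shows that the integral is positive exactly when some tuple of generators gives an $f$ with two positive and two negative entries. For such a tuple, $v^\perp$ is spanned by generators and $x_1,\dots,x_{n+1}$ span $\R^n$. The signed determinants then form the unique dependence among $x_1,\dots,x_{n+1}$, up to scale, and its non-zero terms form a minimal dependence. Conversely, any minimal dependent set of generators extends to $n+1$ generators spanning $\R^n$, whose unique dependence is the given one. This proves the criterion.
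\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and of the criterion for strictness]
If $i+j+k=n\le5$, then one of the indices is at most $1$. By symmetry, Lemma~\ref{l:coeff} and Proposition~\ref{p:coeff} cover every coefficient in \eqref{eq:poly}. Therefore
\[
|D^2(Z)|=\sum_{i+j+k=n}W_{i,j,k}(Z)\le\sum_{i+j+k=n}\frac{n!}{i!\,j!\,k!}|Z|^2=3^n|Z|^2.
\]
The terms with a zero index contribute equalities. For $3\le n\le5$ there is at least one other term, and all such terms obey the criterion of Proposition~\ref{p:coeff}.
\end{proof}

The first coefficient not covered by this argument is $W_{2,2,2}$ in $\R^6$. Treating it in the same way would require the codimension-two version of Theorem~\ref{t:sections}, which Proposition~\ref{p:counter} shows to be false in general.

\begin{proof}[Proof of Theorem~\ref{t:main}(b) and of the last assertion]
Fix vectors $x_1,\dots,x_N$ spanning $\R^n$. For $w\in(0,\infty)^N$, put
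\[
Z_w=\sum_{a=1}^Nw_a[0,x_a],\qquad R(w)=3^n|Z_w|^2-|D^2(Z_w)|.
\]
Since $D^2$ is Minkowski additive, $R$ is a homogeneous polynomial of degree $2n$. It vanishes identically for $n\le2$, because then every coefficient in \eqref{eq:poly} has a zero index. For $n\le5$, all its coefficients are non-negative. Indeed, $R$ is then a sum of expressions \eqref{eq:deficit}, with $\mu=\sum_{x_a\ne0}w_a|x_a|\delta_{x_a/|x_a|}$.

For $x_a\ne0$, the set $D^2([0,x_a])$ is a hexagon of area $3|x_a|^2$ in the plane $\R x_a\times\R x_a$. The projection of $D^2(Z_w)$ onto the orthogonal complement of this plane is $D^2(P_{x_a^\perp}Z_w)$. Hence $R$ has degree at most two in $w_a$, and the coefficient of $w_a^2$ is
\[
3|x_a|^2\Big(3^{n-1}|P_{x_a^\perp}Z_w|^2-|D^2(P_{x_a^\perp}Z_w)|\Big).
\]
The expression in parentheses is the polynomial $R$ for the other $N-1$ vectors, projected onto $x_a^\perp$.

If $N<2n$, every monomial of $R$ contains a square. So each coefficient of $R$ is a positive multiple of a coefficient arising from $N-1$ vectors in dimension $n-1$. The condition $N<2n$ holds when $N\le n+5$ and $n\ge6$. Induction from $n=5$ therefore shows that all coefficients are non-negative for $N\le n+5$. The condition also holds when $N\le n+2$ and $n\ge3$, and induction from $n=2$ gives $R\equiv0$ in that case.
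\end{proof}

\section{Totally positive zonoids}\label{sec:positive}

Total positivity allows us to bound all the coefficients in \eqref{eq:poly} at once. For an $n\times2n$ matrix and an $n$-subset $I\subset\{1,\dots,2n\}$, let $\Delta_I$ be the corresponding maximal minor. A perfect matching $\tau$ of $\{1,\dots,2n\}$ is \emph{non-crossing} if it contains no pairs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. We write $\tau\sim I$ if each pair of $\tau$ has exactly one element in $I$.

The following is the Temperley--Lieb expansion of Rhoades and Skandera \cite{RS05}, in the form given for the totally non-negative Grassmannian by Lam \cite{La15}.

\begin{proposition}\label{p:TL}
Suppose that all maximal minors of a real $n\times2n$ matrix are non-negative. Then there are numbers $F_\tau\ge0$, indexed by the non-crossing perfect matchings of $\{1,\dots,2n\}$, such that
\[
\Delta_I\Delta_{I^c}=\sum_{\tau\sim I}F_\tau\qquad\text{for every $n$-subset }I.
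\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
By continuity, we may assume that $Z=\sum_{a=1}^N[0,x_a]$, where the matrix $(x_1,\dots,x_N)$ has non-negative maximal minors. Let $Y=\{(1,0),(0,1),(1,1)\}$. For $y=(\alpha,\beta)$, write $x\otimes y=(\alpha x,\beta x)\in\R^{2n}$. Then $D^2(Z)$ is a translate of the zonotope generated by the vectors $x_a\otimes y$, $y\in Y$. The volume formula for zonotopes gives
\[
\begin{aligned}
|D^2(Z)|&=\frac1{(2n)!}\sum_{v}\ \sum_{y\in Y^{2n}}|\det(v_1\otimes y_1,\dots,v_{2n}\otimes y_{2n})|,\\
|Z|^2&=\frac1{(2n)!}\sum_{v}\ \sum_{I}|\Delta_I(v)\Delta_{I^c}(v)|.
\end{aligned}
\]
Here $v=(x_{a_1},\dots,x_{a_{2n}})$, and the outer sums run over all index sequences, with repetitions allowed.

We compare the inner sums for each $v$. Both are invariant under permutations of $v$, so we may assume $a_1\le\dots\le a_{2n}$. Then Proposition~\ref{p:TL} applies to $v$. Writing $y_a=(\alpha_a,\beta_a)$, Laplace's expansion gives
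\[
\begin{aligned}
\pm\det(v_a\otimes y_a)_{a=1}^{2n}
&=\sum_I(-1)^{\sum_{a\in I}a}\Delta_I\Delta_{I^c}\prod_{a\in I}\alpha_a\prod_{a\notin I}\beta_a\\
&=\sum_\tau F_\tau\prod_{\{a,b\}\in\tau}\big((-1)^a\alpha_a\beta_b+(-1)^b\alpha_b\beta_a\big).
\end{aligned}
\]
In a non-crossing matching, each pair consists of one even and one odd index. Every factor in the last product is therefore $\pm\det(y_a,y_b)$. Since $\sum_{y,y'\in Y}|\det(y,y')|=6$, the triangle inequality yields
\[
\sum_{y\in Y^{2n}}\big|\det(v_a\otimes y_a)_{a=1}^{2n}\big|\le6^n\sum_\tau F_\tau=3^n\sum_I\Delta_I\Delta_{I^c}.
\]
The last equality holds because each $\tau$ satisfies $\tau\sim I$ for exactly $2^n$ sets $I$. Summing over $v$ proves \eqref{eq:main}.
\end{proof}

\end{document}
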